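\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\perm}{perm}

\title{A short proof of power-law bounds for increasing subsequences in Brownian separable permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
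Borga, Da Silva and Gwynne proved that the longest increasing subsequence of a permutation of size $n$ sampled from the Brownian separable permuton has length between $n^{\alpha_*(p)-o(1)}$ and $n^{\beta^*(p)+o(1)}$, for explicit exponents $1/2<\alpha_*(p)\le\beta^*(p)<1$. We give a short elementary proof of this theorem. The proof shows more: the length is of order $n^{\alpha(p)}$ up to constant factors in probability, where $\alpha(p)$ is the exact exponent found by Adhikari, Borga, Budzinski, Da Silva and S\'enizergues. The same bounds hold for cliques in the Brownian cographons.

The argument rests on a one-line equation for a signed critical Galton--Watson tree. This equation obeys a comparison principle, which places its solution between a Sibuya law and a Pareto law with the same tail exponent.
\end{abstract}

\section{Introduction}

The Brownian separable permutons describe the large-scale shape of many families of pattern-avoiding permutations \cite{BBFGP18,BBFGMP20}. In a sample of size $n$ from one of them, the longest increasing subsequence grows like a power of $n$ strictly between $1/2$ and $1$. The purpose of this paper is to prove this, with the right power, by elementary means.

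We state the results for permutations in Section~\ref{sec:perm} and for graphs in Section~\ref{sec:graph}. Section~\ref{sec:tech} outlines the method and says which ideas come from earlier work.

\subsection{Brownian separable permuton results}\label{sec:perm}

\subsubsection{The Brownian separable permutons}

Fix $p\in(0,1)$ throughout. Take a normalized Brownian excursion, and give its local minima independent signs, equal to $\oplus$ with probability $p$ and to $\ominus$ otherwise. For almost every pair $x<y$ in $[0,1]$, the minimum of the excursion on $[x,y]$ is attained at a single interior point. Write $x\vartriangleleft y$ if this point has sign $\oplus$, and $y\vartriangleleft x$ if it has sign $\ominus$. The \textbf{Brownian separable permuton} $\mu_p$ is the image of Lebesgue measure on $[0,1]$ under $x\mapsto(x,\Leb\{y:y\vartriangleleft x\})$; see \cite{Maa20}.

Given $\mu_p$, let $Z_1,Z_2,\dots$ be independent points of $[0,1]^2$ with law $\mu_p$. List $Z_1,\dots,Z_n$ from left to right and record the ranks of their heights. This gives a permutation $\sigma_n$ of size $n$. We write $\LIS(\sigma_n)$ for the length of its \textbf{longest increasing subsequence}.

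\subsubsection{The length of the longest increasing subsequence}

Bassino, Bouvel, Drmota, F\'eray, Gerin, Maazoun and Pierrot \cite{BBD+22} showed that $\LIS(\sigma_n)=o(n)$ in probability. The power-law bounds recalled in Theorem~\ref{thm:BDG} below are due to Borga, Da Silva and Gwynne \cite{BDG}. They study a fragmentation process in the excursion. Their lower bound combines a greedy selection rule, a two-point estimate and a zero-one argument, and their upper bound is a separate analysis of all possible selection rules.

Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS} then determined the exact exponent $\alpha(p)$, and proved that $\LIS(\sigma_n)/n^{\alpha(p)}$ converges almost surely to a positive finite random variable. One of the intermediate steps of their proof is a local limit theorem for an optimal subtree of a random signed tree. We refer to \cite{BFW26} for a recent survey.

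\subsubsection{Main results}

Let $B$ be Euler's Beta function. The map $\gamma\mapsto(2\gamma-1)B(1-\gamma,1-\gamma)$ increases continuously from $0$ to $\infty$ on $(1/2,1)$. We can therefore define $\gamma=\gamma(p)$ and $\alpha=\alpha(p)$, both in $(1/2,1)$, by
\begin{equation}\label{eq:gamma}
(2\gamma-1)\,B(1-\gamma,1-\gamma)=\frac{1-p}{p},\qquad \alpha=\frac1{2\gamma}.
\end{equation}
By the duplication formula for the Gamma function, this is the exponent of \cite[Theorem 1.1]{ABBDS}. For example, $\alpha(1/2)\approx0.815$.

\begin{thm}\label{thm:main}
For all $p\in(0,1)$, $n\ge1$ and $t>0$,
\[
\bbP\big(\LIS(\sigma_n)\le t\,n^{\alpha}\big)\le\frac{t^{\gamma}}{1-\gamma}
\qquad\text{and}\qquad
\bbP\big(\LIS(\sigma_n)>t\,n^{\alpha}\big)\le 2\,t^{-\gamma}.
\]
\end{thm}

Theorem~\ref{thm:main} holds for every $n$, but it does not give the convergence proved in \cite{ABBDS}. It does give the main theorem of \cite{BDG}.

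\begin{thm}[{\cite[Theorem 1.1]{BDG}}]\label{thm:BDG}
For every $p\in(0,1)$, the explicit exponents of Remark~\ref{rem:explicit} satisfy $1/2<\alpha_*(p)\le\beta^*(p)<1$. Moreover, if $a<\alpha_*(p)$ and $a'>\beta^*(p)$, then
\[
\lim_{n\to\infty}\bbP\big(n^{a}\le\LIS(\sigma_n)\le n^{a'}\big)=1.
\]
\end{thm}

With both exponents replaced by $\alpha(p)$, this statement is immediate from Theorem~\ref{thm:main}. To recover it for the particular exponents of \cite{BDG}, we check by calculus in Section~\ref{sec:exponents} that $\alpha_*(p)<\alpha(p)<\beta^*(p)$. The following formulas are used only there.

\begin{remark}\label{rem:explicit}
The exponents of \cite[Remark 1.2]{BDG} are $\alpha_*(p)=1-\lambda_*$ and $\beta^*(p)=1-\lambda^*$. Here $\lambda_*$ is the unique solution in $(0,1/2)$ of
\begin{equation}\label{eq:lower-exp}
\int_0^\infty(\ee^{\lambda_* x}-1)\big(\one_{x\le\log2}+p\one_{x>\log2}\big)\frac{2\ee^x\,\dd x}{\sqrt{2\pi(\ee^x-1)^3}}=2(1-p)\sqrt{\frac2\pi},
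\end{equation}
and
\begin{equation}\label{eq:upper-exp}
\lambda^*=\sup_{0<b<\log2,\ \delta>0,\ s>0}\min\{b\delta,\ \kappa_{s,b}-s\delta\},
\end{equation}
where $\kappa=\kappa_{s,b}$ is the unique solution in $(0,1/2)$ of
\begin{equation}\label{eq:kappa}
\kappa\,B\big(\tfrac12-\kappa,\tfrac12\big)=(1-p)(1-\ee^{-s})\frac{2r-1}{\sqrt{r(1-r)}},\qquad r=\ee^{-b}.
\end{equation}
Our $b$ and $s$ are the parameters $\beta$ and $-\gamma$ of \cite{BDG}. To write their equation in the form \eqref{eq:kappa}, we used that their function $\Phi(q)=2\sqrt2\,\Gamma(q+\frac12)/\Gamma(q)$ satisfies $-\Phi(-\kappa)=2\sqrt{2/\pi}\,\kappa B(\frac12-\kappa,\frac12)$.
\end{remark}

\subsection{Brownian cographon results}\label{sec:graph}

A sample $G_n$ from the \textbf{Brownian cographon} of parameter $p$ \cite{BBF+22,Stu21} is built from the same signed excursion. Its vertices are $n$ independent uniform points of $[0,1]$, and $x<y$ are adjacent when $x\vartriangleleft y$. If these points are the abscissae of $Z_1,\dots,Z_n$, then almost surely the cliques of $G_n$ are the increasing subsequences of $\sigma_n$. Flipping all signs exchanges cliques with independent sets, and $p$ with $1-p$. Hence we also recover \cite[Theorem 1.3]{BDG}.

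\begin{cor}
Theorems~\ref{thm:main} and~\ref{thm:BDG} hold for the size of the largest clique of $G_n$ in place of $\LIS(\sigma_n)$. They hold for the size of its largest independent set with the exponents evaluated at $1-p$.
\end{cor}

\subsection{Proof techniques}\label{sec:tech}

The permutation $\sigma_n$ is encoded by a uniform signed binary tree with $n$ leaves. We replace this tree by an unconditioned critical Galton--Watson tree, and call $L$ the length of the longest increasing subsequence of the resulting permutation. With $L'$ an independent copy of $L$, splitting at the root gives
\[
\bbP(L>k)^2=p\,\bbP\big(\max(L,L')\le k<L+L'\big),\qquad k\ge1.
\]
The event on the right involves only values up to $k$. Consequently, by induction on $k$, any law that satisfies the equation as an inequality bounds $L$ stochastically from one side. Two classical laws do so, in opposite directions, and give
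\[
(1-\gamma)\,k^{-\gamma}\le\bbP(L>k)\le(k+1)^{-\gamma},\qquad k\ge1.
\]
Since $\LIS(\sigma_n)$ is non-decreasing in $n$, a few more lines bring us back to a fixed size.

The value of $\alpha$ is due to \cite{ABBDS}. So is the approach to this problem through the unconditioned tree, its root decomposition and monotonicity in $n$. Comparison with explicit sub- and supersolutions is a familiar tool for recursive distributional equations: see \cite{AB05} for background, and \cite{AC17} for its use on Pemantle's min-plus tree. What we add is the comparison principle for the equation above (Lemma~\ref{lem:comparison}), the two barriers, and the first moment bound in Proposition~\ref{prop:lower}. No result of \cite{BDG} or \cite{ABBDS} is used in the proofs.

\section{Preliminary results}\label{sec:prelim}

\subsection{Sampling permutations from the Brownian separable permutons}

A \textbf{signed tree} is a finite rooted plane binary tree with a sign $\oplus$ or $\ominus$ at each internal vertex. Number the leaves of a signed tree $\tau$ from left to right. Then exchange the two children of every $\ominus$ vertex, and let $\perm(\tau)(i)$ be the new position of leaf $i$. For $i<j$, we have $\perm(\tau)(i)<\perm(\tau)(j)$ exactly when the last common ancestor of leaves $i$ and $j$ has sign $\oplus$. So $\LIS(\tau):=\LIS(\perm(\tau))$ equals $1$ for a single leaf, and otherwise
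\begin{equation}\label{eq:recursion}
\LIS(\tau)=\begin{cases}\LIS(\tau')+\LIS(\tau'')&\text{if the root has sign }\oplus,\\
\max\{\LIS(\tau'),\LIS(\tau'')\}&\text{if the root has sign }\ominus,\end{cases}
\end{equation}
where $\tau'$ and $\tau''$ are the two subtrees of the root.

The only result we quote is the following. It is the original definition of $\mu_p$ \cite[Definition 5.1]{BBFGMP20}, and its agreement with the excursion construction is \cite[Theorem 1.3 and Section 2.1]{Maa20}.

\begin{prop}\label{prop:tree}
Let $T_n$ be a uniform rooted plane binary tree with $n$ leaves, whose internal vertices have independent signs equal to $\oplus$ with probability $p$. Then $\sigma_n$ has the law of $\perm(T_n)$.
\end{prop}

Write $L_n=\LIS(\sigma_n)$. An increasing chain among $Z_1,\dots,Z_n$ is also one among $Z_1,\dots,Z_{n+1}$, so
\begin{equation}\label{eq:monotone}
L_1\le L_2\le L_3\le\cdots.
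\end{equation}

\subsection{The signed Galton--Watson tree}

Let $T$ be the critical Galton--Watson tree in which each vertex has $0$ or $2$ children with probability $1/2$ each, with independent signs as above. It is almost surely finite. Let $N$ be its number of leaves and $L=\LIS(T)$. Each plane binary tree with $n$ leaves has probability $2^{1-2n}$. So, by Proposition~\ref{prop:tree},
\begin{equation}\label{eq:conditional}
\text{given $N=n$, the variable $L$ has the law of $L_n$.}
\end{equation}

Put $c_n=4^{-n}\binom{2n}{n}$, so that $c_n=(1-\frac1{2n})c_{n-1}$. Counting trees by Catalan numbers gives $\bbP(N=n)=c_{n-1}/(2n)$. Thus $\bbP(N=n)=c_{n-1}-c_n$ and $n\bbP(N=n)=nc_n-(n-1)c_{n-1}$. Also, $\sqrt n\,c_n$ increases from the value $1/2$ at $n=1$. Summing over $n$, we obtain for $n\ge1$
\begin{equation}\label{eq:size}
\bbP(N>n)=c_n\ge\frac1{2\sqrt n},\qquad \bbE[N\one_{N\le n}]=nc_n\ge\frac{\sqrt n}{2}.
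\end{equation}

For a random variable $X$ with values in $\bbN=\{1,2,\dots\}$, and an independent copy $X'$, set
\[
Q_X(k)=\bbP(X>k),\qquad D_X(k)=\bbP\big(\max(X,X')\le k<X+X'\big).
\]
Then
\begin{equation}\label{eq:summax}
\bbP(\max(X,X')>k)=2Q_X(k)-Q_X(k)^2,\qquad \bbP(X+X'>k)=2Q_X(k)-Q_X(k)^2+D_X(k).
\end{equation}

\begin{lem}\label{lem:equation}
For all $k\ge1$, we have $Q_L(k)^2=p\,D_L(k)$.
\end{lem}

\begin{proof}
If $T$ is a single leaf, then $L=1\le k$. Otherwise, which happens with probability $1/2$, the subtrees of the root are independent copies of $T$. By \eqref{eq:recursion} and \eqref{eq:summax},
\[
Q_L(k)=\tfrac12\big(2Q_L(k)-Q_L(k)^2+p\,D_L(k)\big).\qedhere
\]
\end{proof}

\subsection{A comparison principle}

Both of our bounds come from the next lemma.

\begin{lem}\label{lem:comparison}
Let $X$ and $Y$ take values in $\bbN$. Suppose that for all $k\ge1$,
\[
Q_X(k)^2\le p\,D_X(k)\qquad\text{and}\qquad p\,D_Y(k)\le Q_Y(k)^2.
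\]
Then $Q_X(k)\le Q_Y(k)$ for all $k\ge0$.
\end{lem}

\begin{proof}
Suppose not, and let $k$ be the smallest integer with $Q_X(k)>Q_Y(k)$. Then $k\ge1$, since $Q_X(0)=Q_Y(0)=1$. For $1\le i\le k$, minimality of $k$ gives
\[
\bbP(k-i<X\le k)=Q_X(k-i)-Q_X(k)\le Q_Y(k-i)-Q_Y(k)=\bbP(k-i<Y\le k).
\]
We apply this twice, exchanging the order of summation in between:
\begin{align*}
D_X(k)=\sum_{i=1}^k\bbP(X=i)\,\bbP(k-i<X\le k)
&\le\sum_{i=1}^k\bbP(X=i)\,\bbP(k-i<Y\le k)\\
&=\sum_{j=1}^k\bbP(Y=j)\,\bbP(k-j<X\le k)\le D_Y(k).
\end{align*}
Therefore $Q_X(k)^2\le pD_X(k)\le pD_Y(k)\le Q_Y(k)^2$, a contradiction.
\end{proof}

By Lemma~\ref{lem:equation}, the variable $L$ can play the role of either $X$ or $Y$.

\section{Lower bound for sequences sampled from the Brownian separable permutons}\label{sec:lower}

In this section we prove the first inequality of Theorem~\ref{thm:main}. We begin with the unconditioned tree, which we compare with the Sibuya law \cite{Sib79}.

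\begin{lem}\label{lem:lower}
For all real $x\ge1$, we have $\bbP(L>x)\ge(1-\gamma)x^{-\gamma}$.
\end{lem}

\begin{proof}
Let $X$ be the $\bbN$-valued variable with
\[
Q_X(k)=\prod_{j=1}^k\Big(1-\frac\gamma j\Big)=\frac{\Gamma(k+1-\gamma)}{\Gamma(1-\gamma)\,k!},\qquad k\ge0.
\]
For $|z|<1$, the binomial series gives $\sum_{k\ge0} Q_X(k)z^k=(1-z)^{\gamma-1}$, that is, $\bbE[z^X]=1-(1-z)^\gamma$. Hence
\[
\sum_{k\ge0}\big(\bbP(X+X'>k)-2Q_X(k)\big)z^k=\frac{1-\bbE[z^X]^2}{1-z}-2(1-z)^{\gamma-1}=-(1-z)^{2\gamma-1}.
\]
Fix $k\ge1$. We extract the coefficient of $z^k$, use \eqref{eq:summax}, and then use the log-convexity of $\Gamma$ on $(0,\infty)$:
\[
D_X(k)-Q_X(k)^2=\frac{2\gamma-1}{\Gamma(2-2\gamma)}\cdot\frac{\Gamma(k+1-2\gamma)\,\Gamma(k+1)}{(k!)^2}
\ge\frac{2\gamma-1}{\Gamma(2-2\gamma)}\cdot\frac{\Gamma(k+1-\gamma)^2}{(k!)^2}.
\]
The right-hand side equals $(2\gamma-1)B(1-\gamma,1-\gamma)Q_X(k)^2$, which is $\frac{1-p}{p}Q_X(k)^2$ by \eqref{eq:gamma}. Thus $Q_X(k)^2\le pD_X(k)$, and Lemma~\ref{lem:comparison} with $Y=L$ yields $Q_L\ge Q_X$.

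Finally, $1-\gamma/j\ge(1-1/j)^\gamma$ for $j\ge2$ by concavity, so $Q_X(k)\ge(1-\gamma)k^{-\gamma}$. Take $k=\lfloor x\rfloor$.
\end{proof}

\begin{prop}\label{prop:lower}
For all $n\ge1$ and $x>0$, we have $\bbP(L_n\le x)\le\dfrac{x^\gamma}{(1-\gamma)\sqrt n}$.
\end{prop}

\begin{proof}
Since $L_n\ge1$, we may assume $x\ge1$. Let $A=\{N\le n,\ L\le x\}$ and $M=\bbE[N\one_A]\le n$. Suppose that $A$ occurs and $T$ is not a single leaf. Then, by \eqref{eq:recursion}, the corresponding event occurs for each of the two subtrees of the root. These subtrees are independent copies of $T$, and their numbers of leaves add up to $N$. Therefore
\[
M\le\tfrac12+\tfrac12\cdot2M\,\bbP(A)\le\tfrac12+M\big(1-\bbP(L>x)\big),
\]
and so $M\le 1/(2\bbP(L>x))$. On the other hand, by \eqref{eq:conditional}, \eqref{eq:monotone} and \eqref{eq:size},
\[
M=\sum_{j=1}^n j\,\bbP(N=j)\,\bbP(L_j\le x)\ge\frac{\sqrt n}{2}\,\bbP(L_n\le x).
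\]
Combine these two bounds with Lemma~\ref{lem:lower}.
\end{proof}

For $x=tn^\alpha$ we have $x^\gamma=t^\gamma\sqrt n$, so Proposition~\ref{prop:lower} is the first inequality of Theorem~\ref{thm:main}.

\section{Upper bound for sequences sampled from the Brownian separable permutons}\label{sec:upper}

We now prove the second inequality of Theorem~\ref{thm:main}, by comparing $L$ with a Pareto law. Consider the measure $m(\dd u)=\gamma u^{-\gamma-1}\dd u$ on $(0,\infty)$ and the triangle $\Delta=\{(u,v)\in(0,1)^2:u+v\ge1\}$. Differentiation shows that
\[
\gamma u^{-\gamma-1}\big((1-u)^{-\gamma}-1\big)=\frac{\dd}{\dd u}\Big[u^{-\gamma}\big(1-(1-u)^{1-\gamma}\big)\Big]+(2\gamma-1)\big(u(1-u)\big)^{-\gamma}.
\]
The integral of the left-hand side over $(0,1)$ is $(m\otimes m)(\Delta)$. The expression in square brackets tends to $0$ at $u=0$ and to $1$ at $u=1$. Hence, by \eqref{eq:gamma},
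\begin{equation}\label{eq:triangle}
(m\otimes m)(\Delta)=1+(2\gamma-1)B(1-\gamma,1-\gamma)=\frac1p.
\end{equation}

\begin{lem}\label{lem:upper}
For all real $x>0$, we have $\bbP(L>x)\le x^{-\gamma}$.
\end{lem}

\begin{proof}
Let $V,V'$ be independent, with law the restriction of $m$ to $[1,\infty)$. Let $Y=\lfloor V\rfloor$, so that $Q_Y(k)=(k+1)^{-\gamma}$. If $\lfloor V\rfloor$ and $\lfloor V'\rfloor$ are at most $k$ and their sum exceeds $k$, then $(V,V')$ lies in the dilated triangle $(k+1)\Delta$. By scaling and \eqref{eq:triangle},
\[
p\,D_Y(k)\le p\,(m\otimes m)\big((k+1)\Delta\big)=(k+1)^{-2\gamma}=Q_Y(k)^2.
\]
Lemma~\ref{lem:comparison} with $X=L$ gives $Q_L(k)\le(k+1)^{-\gamma}$ for all $k\ge0$. Take $k=\lfloor x\rfloor$.
\end{proof}

\begin{prop}\label{prop:upper}
For all $n\ge1$ and $x>0$, we have $\bbP(L_n>x)\le2\sqrt n\,x^{-\gamma}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:upper}, \eqref{eq:conditional}, \eqref{eq:monotone} and \eqref{eq:size},
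\[
x^{-\gamma}\ge\bbP(L>x)\ge\sum_{j>n}\bbP(N=j)\,\bbP(L_j>x)\ge\frac{\bbP(L_n>x)}{2\sqrt n}.\qedhere
\]
\end{proof}

Taking $x=tn^\alpha$ completes the proof of Theorem~\ref{thm:main}.

\section{Comparison of the exponents}\label{sec:exponents}

It remains to locate $\alpha$ relative to the two exponents of Remark~\ref{rem:explicit}. The first inequality below was already observed in \cite{ABBDS}.

\begin{lem}\label{lem:alpha}
We have $1/2<\alpha_*(p)<\alpha$.
\end{lem}

\begin{proof}
The bound $\alpha_*(p)>1/2$ holds because $\lambda_*<1/2$. Let $\nu(\dd y)=(y(1-y))^{-3/2}\dd y$ on $(0,1)$. This measure is symmetric about $1/2$, and $\int_0^{1/2}y\,\nu(\dd y)=\big[2\sqrt{y/(1-y)}\big]_0^{1/2}=2$. With $y=\ee^{-x}$ and $a=\alpha_*(p)$, equation \eqref{eq:lower-exp} becomes
\[
\int_{1/2}^1(y^a-y)\,\nu(\dd y)+p\int_0^{1/2}(y^a-y)\,\nu(\dd y)=(1-p)\int_0^{1/2}y\,\nu(\dd y).
\]
After reflecting the first integral, this says that $\alpha_*(p)$ is a zero of the decreasing function
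\[
H(a)=\int_0^{1/2}\big((1-y)^a+p\,y^a-1\big)\,\nu(\dd y),\qquad a>1/2.
\]
So it suffices to show that $H(\alpha)<0$.

In \eqref{eq:triangle}, substitute $u=(\rho y)^\alpha$ and $v=(\rho(1-y))^\alpha$. Since $\alpha\gamma=1/2$, the measure $m\otimes m$ becomes $\frac14\rho^{-2}\dd\rho\,\nu(\dd y)$. Put $g(y)=y^\alpha+(1-y)^\alpha$. The half of $\Delta$ where $u<v$ corresponds to $y<1/2$ and $g(y)^{-1/\alpha}\le\rho<(1-y)^{-1}$. Integrating over $\rho$ gives
\[
p\int_0^{1/2}\big(g(y)^{1/\alpha}-(1-y)\big)\,\nu(\dd y)=2=\int_0^{1/2}y\,\nu(\dd y).
\]
Now $w^{1/\alpha}-1>(w-1)/\alpha$ for all positive $w\ne1$. Using this for $w=g(y)$ and for $w=(1-y)^\alpha$, we get
\[
0=\int_0^{1/2}\Big(p\big(g(y)^{1/\alpha}-1\big)+(1-p)\big((1-y)-1\big)\Big)\nu(\dd y)>\frac{H(\alpha)}{\alpha}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:beta}
We have $0<\lambda^*\le\frac{1-p}{2\pi}$ and $1-\alpha\ge\frac{1-p}{4}$. In particular, $\alpha<\beta^*(p)<1$.
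\end{lem}

\begin{proof}
Taking $\delta$ small in \eqref{eq:upper-exp} shows that $\lambda^*>0$. Next, $B(\frac12-\kappa,\frac12)\ge B(\frac12,\frac12)=\pi$ and $2r-1\le r$, so \eqref{eq:kappa} gives
\[
\kappa_{s,b}\le\frac{1-p}{\pi}\,(1-\ee^{-s})\sqrt{\frac r{1-r}}.
\]
The minimum in \eqref{eq:upper-exp} is at most the average of its two terms with weights $\frac s{s+b}$ and $\frac b{s+b}$. This average is $b\kappa_{s,b}/(s+b)$. From $1-\ee^{-s}\le\min(1,s)$ and $\ee^b\ge1+b$ we get
\[
\frac{b(1-\ee^{-s})}{s+b}\le\frac b{1+b}\le1-r.
\]
Therefore $\lambda^*\le\frac{1-p}\pi\sup_r\sqrt{r(1-r)}\le\frac{1-p}{2\pi}$.

For the bound on $\alpha$, multiply $1\le y^\gamma+(1-y)^\gamma$ by $(y(1-y))^{-\gamma}$ and integrate over $(0,1)$. This gives $B(1-\gamma,1-\gamma)\le2/(1-\gamma)$. By \eqref{eq:gamma},
\[
\frac{1-p}p\le\frac{2(2\gamma-1)}{1-\gamma}=\frac{4(1-\alpha)}{1-2(1-\alpha)},
\]
which rearranges to $1-\alpha\ge\frac{1-p}{2+2p}\ge\frac{1-p}4$.
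\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BDG}]
Lemmas~\ref{lem:alpha} and~\ref{lem:beta} give $1/2<\alpha_*(p)<\alpha<\beta^*(p)<1$. Apply the first inequality of Theorem~\ref{thm:main} with $t=n^{a-\alpha}\to0$, and the second with $t=n^{a'-\alpha}\to\infty$.
\end{proof}

\end{document}
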